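# Parametric inference for partially observed epidemics before the peak: sharp thresholds and optimal rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic compartmental epidemic starts from a few cases in a population of order $N$. Some of its counts, for instance the number of reported cases, are recorded at times $k\Delta$ until they reach a level $m\le N^{1-\delta}$. We determine what can be inferred from this record, without any identifiability assumption. We give an explicit semi-distance $D_N$ such that two parameters yield contiguous laws when $D_N$ is bounded and asymptotically singular laws when $D_N\to\infty$. A minimum contrast estimator has bounded error in $D_N$. New features of the model become estimable exactly when $m$ exceeds $N^{2/3},N^{4/5},N^{6/7},\dots$ In the SIR model with unknown reporting probability and unknown number of susceptibles, the reproduction number and the final size require $m\gg N^{6/7}$ if infections are reported and $m\gg N^{4/5}$ if removals are reported. With both series, $m\gg N^{2/3}$ is enough.

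## 1. Introduction

This paper concerns the estimation of the parameters of an epidemic that is still growing. The standard stochastic models are Markov jump processes in a population of order $N$. Once a positive fraction of the population has been infected, they are close to diffusions with a diffusion coefficient of order $N^{-1/2}$, for which there is a well developed statistical theory. Decisions are taken earlier, when the number $m$ of recorded cases is large but $m/N$ is small. The data then consist of a few series of daily or weekly counts, an unknown fraction of the cases is missed, and the number of susceptibles is uncertain. We ask how large $m$ must be before the reproduction number $R_0$, the final size, or any other feature of the model can be inferred, and with what accuracy.

Inference for small diffusions was developed in [11] for continuous observation and in [8, 17, 9] for discrete observation. Guy, Larédo and Vergu [10] built contrasts on the Gaussian approximating process, obtained asymptotically normal estimators for fixed and for small sampling intervals, and applied them to the SIR model. They singled out partially observed epidemics as the next problem. For such data, Narci et al. [16] proposed a Kalman filter likelihood, and Whitehouse et al. [19] proved consistency for a Poisson approximate likelihood. In these works on epidemics, the number of cases is of order $N$.

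The beginning of an outbreak is usually described by a branching process. Lockhart [13] showed that, apart from lattice parameters, only two moments of the offspring law can be estimated from the generation sizes; see [5] for extensions and [14, 12] for partial observation. The branching approximation stops at about $N^{2/3}$ cases [4], and it says nothing about the end of the growth. The closest result to ours is due to Baek et al. [3]. For an SIR epidemic in which every event is observed, they prove by a Cramér–Rao bound that unbiased estimation of the population size needs $m\gg N^{2/3}$, whereas $R_0$ is easy to estimate. The difficulty of early inference from incomplete data is studied in [15] through approximations of a deterministic model, and in [7] by simulation. To our knowledge, matching upper and lower bounds for incomplete data were not available beyond the range of the branching approximation.

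We obtain such bounds for a general class of compartmental models and observation schemes. To each parameter $\theta$ we attach *growth coefficients* $v_1,v_2,\dots$, which describe the curve along which the deterministic epidemic leaves the disease-free state, and a finite vector $\kappa$ of autocovariances. We prove that the statistical difficulty of the problem is measured by

$$D_N(\theta,\theta')^2=\log m\,|\kappa(\theta)-\kappa(\theta')|^2+\sum_{l}m\Big(\frac mN\Big)^{2l-2}|v_l(\theta)-v_l(\theta')|^2 .$$

Parameters at bounded distance cannot be told apart with vanishing error (Theorem 4.1), and one estimator locates $\theta$ within a bounded distance (Theorem 3.1). The weight of $v_{k+1}$ diverges exactly when $m\gg N^{2k/(2k+1)}$. The exponent $2/3$ of [3] is thus the first of an infinite sequence, and the later ones already govern the SIR model. For example, suppose that infections are reported and that the reporting probability and the number of susceptibles are unknown. Then an epidemic with $R_0=2$ and one with $R_0=5/4$, which eventually infects nine times as many people, can produce contiguous records up to $N^{6/7}$ cases.

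The proofs rest on an approximation of the record, in total variation, by a nonlinear autoregression with Gaussian errors. As in [10], we work with one-step residuals and the Gaussian approximating process, but we centre at the point of the deterministic curve indicated by the current count. The curve is computed by the classical parameterization method [6]. Summing total variation errors over a geometric growth is the idea of Lockhart [13], and comparing an epidemic with a branching process through their likelihood ratio is that of Barbour and Utev [4].

Section 2 sets out the model and the approximation. Section 3 studies the estimator, and Section 4 proves the lower bound and derives the thresholds. Section 5 treats the SIR model. The proofs of the approximation results are in the Appendix.

## 2. Notations and preliminary results

Infected individuals are of $d$ types, and $J$ kinds of events can occur. An event of kind $j$ is triggered by an individual of type $i(j)$ and replaces it by a fixed, possibly empty, family of infected individuals. The resulting change in the numbers of infected is the $j$-th column of a $d\times J$ integer matrix $\Gamma$.

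Let $X_t\in\mathbb N^J$ count the events of each kind. The initial cases are included in a fixed $X_0=x_0$ with $\Gamma x_0\in\mathbb N^d\setminus\{0\}$, so that $\Gamma X_t$ is the vector of infected. With $\mathbf 1_j$ the $j$-th basis vector, $X$ is the Markov process with jumps

$$x\to x+\mathbf 1_j\quad\text{at rate}\quad(\Gamma x)_{i(j)}\,f_j(\theta,x/N).\tag{2.1}$$

Depletion of susceptibles, or any other feedback, enters through the $f_j$. The number $N$ is a known scale, and an unknown population size $\nu N$ is covered by including $\nu$ in $\theta$. Under-reporting is covered by splitting an event into a reported and an unreported kind.

Let $Q$ be the $J\times d$ matrix whose $j$-th row has the single nonzero entry $f_j(\theta,0)$, in column $i(j)$. We assume:

**(H1)** $\theta$ ranges over a compact set $\Theta\subset\mathbb R^p$. The $f_j$ are nonnegative and bounded. On a ball centred at $0$ they are positive and $C^\infty$ in $x$, with all $x$-derivatives continuous in $(\theta,x)$.

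**(H2)** The matrix $\Gamma Q$ is irreducible, its dominant eigenvalue $r$ is positive, and its other eigenvalues have real part less than $r/2$.

The last condition is the usual one for Gaussian fluctuations of a branching process. It holds for all supercritical SIR and SEIR models. The matrix $B=Q\Gamma$ has the same nonzero eigenvalues as $\Gamma Q$, with the same multiplicities. By the Perron–Frobenius theorem, $r$ is a simple eigenvalue of $B$, with an eigenvector $w$ such that $w$ and $\Gamma w$ have positive coordinates.

Fix $\Delta>0$ and a $q\times J$ integer matrix $H$ mapping $\mathbb Z^J$ onto $\mathbb Z^q$, with first row $h$. We observe

$$Z_k=HX_{k\Delta},\qquad\text{with first coordinate}\quad Y_k=h\cdot X_{k\Delta}.$$

**(H3)** $h\cdot w>0$ for all $\theta$.

This holds whenever $Y$ is a cumulative count or a prevalence. We normalize $w$ by $h\cdot w=1$, and set $a=e^{r\Delta}$ and $\Pi=I-wh^{\mathsf T}$.

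Throughout, $\delta\in(0,1/4]$ is fixed and $L=\lceil1/\delta\rceil$. We usually omit $\theta$ from the notation, and a prime refers to a second parameter $\theta'$. The norm $|\cdot|$ is Euclidean, or Frobenius for matrices. Constants $C$ and terms $O(\cdot)$ are uniform in $\theta,N,m$, but may depend on the bounds $M$ and $D$ appearing in the statements. For a function $\psi$, we write $\psi^N(y)=N\psi(y/N)$.

### 2.1. Results on the ordinary differential equation

The deterministic model is $\dot x=b(x)$, where $b(x)_j=(\Gamma x)_{i(j)}f_j(\theta,x)$. The derivative of $b$ at $0$ is $B$. Let $\varphi$ be the flow at time $\Delta$, defined near $0$.

**Lemma 2.1.** *(i) There are unique polynomials $\psi(y)=\sum_{l=1}^L\psi_ly^l\in\mathbb R^J$ and $g(y)=\sum_{l=1}^Lg_ly^l\in\mathbb R$ such that $\psi_1=w$, $g_1=r$, $h\cdot\psi(y)=y$ and*

$$b(\psi(y))=g(y)\,\partial_y\psi(y)+O(y^{L+1}).\tag{2.2}$$

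*Their coefficients are continuous in $\theta$.*

*(ii) Let $\Psi$ be the Taylor polynomial of degree $L$ of $\varphi\circ\psi$, and set $F=h\cdot\Psi$ and $P=H\Psi=\sum_lP_ly^l$. Then $F(y)=ay+O(y^2)$ and $\Psi(y)=\psi(F(y))+O(y^{L+1})$.*

*(iii) Define the growth coefficients $v_l=(g_l,H\psi_l)$. For each $l\le L$, the sums $\sum_{i\le l}|P_i-P_i'|$ and $\sum_{i\le l}|v_i-v_i'|$ are within a factor $C$ of each other.*

*Proof.* At order $l\ge2$, equation (2.2) prescribes $(B-lr)\psi_l-g_lw$ in terms of the lower coefficients. The map $(\psi_l,g_l)\mapsto(B-lr)\psi_l-g_lw$ is injective on $\ker h\times\mathbb R$. Indeed, $lr$ is not an eigenvalue of $B$, so an element of the kernel has $\psi_l$ proportional to $w$, while $h\cdot w=1$. The map is therefore a bijection onto $\mathbb R^J$, which gives (i).

If $\dot y=g(y)$, then $\psi(y(t))$ solves $\dot x=b(x)$ up to $O(y(0)^{L+1})$. Gronwall's lemma gives (ii), and shows that $F$ is the Taylor polynomial of the flow of $g$ at time $\Delta$.

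The coefficients of $F$ satisfy $F_1=e^{g_1\Delta}$ and, for $l\ge2$,

$$F_l=\frac{a^l-a}{(l-1)r}\,g_l+\text{a smooth function of }(g_1,\dots,g_{l-1}).$$

Moreover $P=H\psi\circ F$ and $H\psi=P\circ F^{-1}$ up to order $L$. Thus $(v_i)_{i\le l}$ and $(P_i)_{i\le l}$ are smooth functions of each other on the convex sets $\{g_1>0\}$ and $\{F_1>1\}$. Compactness gives (iii). ∎

### 2.2. The Gaussian approximating process

Along the solution $e^{rt}w$ of the linearized equation, the Gaussian process of [10] takes the form

$$dG_t=BG_t\,dt+e^{rt/2}\operatorname{diag}(rw)^{1/2}\,dW_t,\qquad G_0=u\in\ker h,\tag{2.3}$$

where $W$ is a Brownian motion. Define the normalized residuals

$$\zeta_k=a^{-k/2}\big(G_{(k+1)\Delta}-a\,(h\cdot G_{k\Delta})\,w\big),\qquad e_k=H\zeta_k .$$

Solving (2.3) and using $e^{\Delta B}w=aw$, we get

$$\zeta_0=e^{\Delta B}u+\xi_0,\qquad\zeta_k=A\zeta_{k-1}+\xi_k,\qquad A=a^{-1/2}e^{\Delta B}\Pi.\tag{2.4}$$

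The $\xi_k$ are independent centred Gaussian vectors with the positive definite covariance

$$\Sigma=\int_0^\Delta e^{rs}e^{(\Delta-s)B}\operatorname{diag}(rw)\,e^{(\Delta-s)B^{\mathsf T}}ds .$$

We have $Aw=0$, and $A$ acts on $\mathbb R^J/\mathbb Rw$ as $a^{-1/2}e^{\Delta B}$. By (H2) and compactness, $|A^k|\le C\omega^k$ for some $\omega<1$. Set $\Lambda=\sum_{j\ge0}A^j\Sigma(A^j)^{\mathsf T}$ and

$$\kappa(i)=\lim_{k\to\infty}\operatorname{Cov}(e_{k+i},e_k)=HA^i\Lambda H^{\mathsf T},\qquad\kappa=(\kappa(i))_{0\le i<2J}.$$

**Lemma 2.2.** *Let $\bar e$ and $T$ be the mean and covariance of $(e_0,\dots,e_{n-1})$. Uniformly in $n$, we have $|\bar e|\le C|u|$, the spectrum of $T$ lies in $[1/C,C]$, and*

$$|T-T'|^2\le C\big(1+n|\kappa-\kappa'|^2\big).$$

*Proof.* The bound on $\bar e$ and the upper bound on the spectrum follow from $|A^k|\le C\omega^k$. By (2.4), $(\xi_k)_{k<n}$ is the image of the centred vector $(\zeta_k)_{k<n}$ under an operator of norm at most $1+|A|$. Hence the covariance of $(\zeta_k)_{k<n}$ is bounded below. So is $T$, because $H$ has rank $q$.

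The block $(k+i,k)$ of $T$ equals $\kappa(i)+O(\omega^{i+2k})$. Therefore

$$|T-T'|^2\le C+Cn\sum_{i\ge0}|\kappa(i)-\kappa'(i)|^2 .$$

By the Cayley–Hamilton theorem, the sequence $\kappa(i)-\kappa'(i)$ satisfies the linear recurrence of order $2J$ given by the product of the characteristic polynomials of $A$ and $A'$. The companion matrices of these recurrences form a compact set and have spectral radius at most $\omega$, so their powers decay geometrically and uniformly. The last sum is thus at most $C|\kappa-\kappa'|^2$. ∎

For an integer $m$, let $\tau=\inf\{k:Y_k\ge m\}$. To compare lattice and Gaussian laws, we smooth the former. Since $H$ is onto, it consists of the first $q$ rows of an integer matrix $\Omega$ with determinant $\pm1$. Let $U_1,U_2,\dots$ be independent and uniform on $\Omega^{-1}[-\frac12,\frac12)^J$. Put $\tilde X_0=X_0$ and $\tilde X_k=X_{k\Delta}+U_k$ for $k\ge1$, and let $\tilde Z_k=H\tilde X_k$, $\tilde Y_k=h\cdot\tilde X_k$. Rounding $\tilde Z_k$ gives back $Z_k$. We write $\mathbb P_{\theta,x}$ for the law of (2.1) started at a state $x$.

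**Theorem 2.1.** *Let $1\le c<m\le N^{1-\delta}$. Let $X$ start from a state $x$ such that $h\cdot x=c$ and $u=(x-\psi^N(c))/\sqrt c$ satisfies $|u|\le M$. Then $(\tilde X_k)$ can be coupled with the Gaussian sequence (2.4) so that, with probability at least $1-Cc^{-\delta/2}$, we have $\tau<\infty$ and*

$$\tilde Z_{k+1}=P^N(\tilde Y_k)+\sqrt{\tilde Y_k}\;e_k\quad(k<\tau),\qquad\Big|\frac{\tilde Y_k}{ca^k}-1\Big|\le Cc^{-\delta}\quad(k\le\tau).\tag{2.5}$$

The proof is in Appendix A.2. The error bound does not depend on $m$, which allows us to go far beyond $N^{2/3}$ cases.

### 2.3. Statistical framework

From now on $X_0=x_0$, and we assume:

**(S1)** $m=m_N\to\infty$ and $m\le N^{1-\delta}$ as $N\to\infty$.

The *record* is $(Z_0,\dots,Z_\tau)$, and $\mathbf P_\theta$ denotes its law conditionally on $\tau<\infty$. Define

$$D_N(\theta,\theta')^2=\log m\,|\kappa-\kappa'|^2+\sum_{l=1}^Lm\Big(\frac mN\Big)^{2l-2}|v_l-v_l'|^2.\tag{2.6}$$

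The weights decrease with $l$. By Lemma 2.1(iii), replacing $v_l$ by $P_l$ changes $D_N$ by a bounded factor only.

The next lemma, proved in Appendix A.3, shows that an outbreak soon reaches a state to which Theorem 2.1 applies.

**Lemma 2.3.** *Let $\theta_N\to\theta$, and let $a,w$ refer to $\theta$. For each $K$, the law of $(X_{k\Delta})_{k\le K}$ under $\mathbb P_{\theta_N,x_0}$ converges in total variation to its law for the branching process with per capita rates $f_j(\theta,0)$. Moreover $\liminf_N\mathbb P_{\theta_N,x_0}(\tau<\infty)>0$.*

*Given $K_1\ge0$ and $\varepsilon>0$, there is $M$ such that, for all large $K$, the event*

$$E=\Big\{Y_K\ge a^K/M,\quad|X_{k\Delta}-a^{k-K}Y_Kw|\le M\sqrt{Y_K}\ \text{ for }K-K_1\le k\le K\Big\}$$

*satisfies $\limsup_N\mathbb P_{\theta_N,x_0}(\tau<\infty,\,E^c)\le\varepsilon$.*

For fixed $c$, we have $\psi^N(c)\to cw$ along $\theta_N$. Hence each value of $X_{K\Delta}$ allowed by $E$ satisfies the hypothesis of Theorem 2.1, with $M+1$ in place of $M$, once $N$ is large.

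## 3. Parametric inference

We estimate $P$ from the last observations and $\kappa$ from the residuals. Let $\hat P(y)=\sum_{l=1}^L\hat P_ly^l$ solve the interpolation problem

$$Z_{k+1}=\hat P^N(Y_k),\qquad\tau-L\le k<\tau .$$

With $\sigma=\inf\{k:Y_k\ge\sqrt m\}$, set

$$\hat e_k=\frac{Z_{k+1}-\hat P^N(Y_k)}{\sqrt{Y_k}},\qquad\hat\kappa(i)=\frac1{\tau-\sigma}\sum_{\sigma\le k<\tau-i}\hat e_{k+i}\hat e_k^{\mathsf T}.$$

These statistics are set to $0$ when undefined. The estimator $\hat\theta_N$ is any minimizer over $\Theta$ of the contrast

$$\check U_N(\theta)=\log m\,|\hat\kappa-\kappa(\theta)|^2+\sum_{l=1}^Lm\Big(\frac mN\Big)^{2l-2}|\hat P_l-P_l(\theta)|^2 .$$

It does not use the date of the first case.

**Theorem 3.1.** *Under (H1)–(H3) and (S1),*

$$\lim_{D\to\infty}\ \limsup_{N\to\infty}\ \sup_{\theta\in\Theta}\ \mathbf P_\theta\big(D_N(\hat\theta_N,\theta)>D\big)=0 .$$

*Proof.* The triangle inequality and the definition of $\hat\theta_N$ give $D_N(\hat\theta_N,\theta)^2\le C\check U_N(\theta)$. By compactness, it is enough to prove that $\check U_N(\theta_N)$ is tight when $\theta_N$ converges.

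Apply Lemma 2.3 with $K_1=0$ and $K$ large, condition on a value of $X_{K\Delta}$ allowed by $E$, and count time from $K$. Up to an arbitrarily small probability, we may assume that (2.5) holds with $c$ as large as we wish. All quantities now refer to $\theta_N$.

For $k\le\tau$, the ratio $Y_k/(ca^k)$ is then close to $1$. It follows that $\sigma$ and $\tau$ are within a constant of the deterministic indices $\sigma_0=\lfloor\log_a(\sqrt m/c)\rfloor$ and $\tau_0=\lfloor\log_a(m/c)\rfloor$. Put $n=\tau_0-\sigma_0$, which is of order $\log m$.

Let $\pi_l=\sqrt m\,(m/N)^{l-1}(\hat P_l-P_l)$. Removing the smoothing in (2.5) gives, for $k<\tau$,

$$\hat e_k=e_k-\sum_{l=1}^L\pi_l\Big(\frac{Y_k}m\Big)^{l-1/2}+O\Big(\frac{1+|e_k|}{\sqrt{Y_k}}\Big).\tag{3.1}$$

The left side vanishes for $\tau-L\le k<\tau$. The corresponding $L$ nodes $Y_k/m$ lie in $[1/C,1]$, and the ratios of consecutive nodes are bounded away from $1$. The resulting Vandermonde system has a bounded inverse. Hence

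$$\max_l|\pi_l|\le C\max_{|k-\tau_0|\le C}(1+|e_k|)=O_P(1),$$

which controls the second term of $\check U_N(\theta_N)$.

Since $\sum_{k<\tau}Y_k/m\le C$, equation (3.1) now gives $\sum_{\sigma\le k<\tau}|\hat e_k-e_k|^2=O_P(1)$. By the Cauchy–Schwarz inequality,

$$\sum_{\sigma\le k<\tau-i}\hat e_{k+i}\hat e_k^{\mathsf T}=\sum_{\sigma_0\le k<\tau_0}e_{k+i}e_k^{\mathsf T}+O_P(\sqrt n).$$

The $e_k$ are Gaussian, with geometrically decaying means and correlations. The last sum therefore has mean $n\kappa(i)+O(1)$ and variance $O(n)$. As $\tau-\sigma=n+O(1)$, we obtain $\hat\kappa-\kappa=O_P(n^{-1/2})$. ∎

## 4. Optimality and thresholds

### 4.1. Comparison of two epidemics with the same current counts

**Lemma 4.1.** *Assume $D_N(\theta,\theta')\le D$. Let $x,x'$ be states with $Hx=Hx'$ that satisfy the hypothesis of Theorem 2.1 for $\theta$ and $\theta'$ respectively. Suppose that $c=h\cdot x\ge C$. Then, for every set $\mathcal A$ of records with $\tau<\infty$,*

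$$\mathbb P_{\theta',x'}(\mathcal A)\le c^{-\delta/2}\quad\Longrightarrow\quad\mathbb P_{\theta,x}(\mathcal A)\le\frac C{\log c}.$$

*Proof.* Let $n=\lceil\log_a(4m/c)\rceil$. To a vector $e=(e_0,\dots,e_{n-1})$ we associate an output $\mathcal R(e)$. Start from $z_0=Hx$, and let $y_k$ denote the first coordinate of $z_k$. At step $k$:

- if $y_k\notin[ca^k/4,\,4ca^k]$, stop and output a cemetery symbol;
- otherwise, if $y_k\ge m-\frac12$, stop and output the rounded sequence $(z_0,\dots,z_k)$;
- otherwise, set $z_{k+1}=P^N(y_k)+\sqrt{y_k}\,e_k$.

The procedure stops by step $n$. Define $\mathcal R'$ in the same way, with $P'$ in place of $P$ but with the same $a$ and $n$.

Let $\mathfrak n$ and $\mathfrak n'$ be the Gaussian densities of $(e_k)_{k<n}$ associated with $(\theta,x)$ and $(\theta',x')$. We have $|r-r'|\le D/\sqrt m$ and $n\le C\log m$, so $(a'/a)^k\in[\frac12,2]$ for $k\le n$. By Theorem 2.1, the law of the record under $\mathbb P_{\theta,x}$ is within $Cc^{-\delta/2}$, in total variation, of the image of $\mathfrak n$ by $\mathcal R$. The same holds for $\mathbb P_{\theta',x'}$, $\mathfrak n'$ and $\mathcal R'$.

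Put $s_k=(P^N-P'^N)(y_k)/\sqrt{y_k}$ if $\mathcal R$ computes $z_{k+1}$, and $s_k=0$ otherwise. Then $\mathcal R(e)=\mathcal R'(e+s)$. Since $D_N\le D$ and $y_k<m$ at the steps concerned,

$$|s_k|\le C\sum_{l=1}^L\Big(\frac{y_k}m\Big)^{l-1/2}\le Ca^{-(n-k)/2}.\tag{4.1}$$

As $s_k$ depends only on $e_0,\dots,e_{k-1}$, the map $e\mapsto e+s$ is a bijection that preserves Lebesgue measure. When $e$ has density $\mathfrak n$, the relative entropy of the law of $e+s$ with respect to $\mathfrak n'$ is therefore

$$\mathbb E\log\frac{\mathfrak n(e)}{\mathfrak n'(e+s)}=\mathrm{KL}(\mathfrak n\,|\,\mathfrak n')+\mathbb E\big[s\cdot T'^{-1}(e-\bar e')\big]+\tfrac12\,\mathbb E\big[s\cdot T'^{-1}s\big].$$

By Lemma 2.2, the first term is at most $C(|T-T'|^2+|\bar e-\bar e'|^2)$, which is bounded because $n|\kappa-\kappa'|^2\le CD^2$. By the same lemma, each coordinate of $T'^{-1}(e-\bar e')$ has a bounded second moment. The bound (4.1) is deterministic and summable, so the other two terms are bounded as well.

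Relative entropy does not increase under the map $\mathcal R'$. The laws $\mathsf Q$ and $\mathsf Q'$ of the two outputs thus satisfy $\mathrm{KL}(\mathsf Q\,|\,\mathsf Q')\le C$, with $C$ independent of $c$. The hypothesis gives $\mathsf Q'(\mathcal A)\le Cc^{-\delta/2}$. We conclude with the inequality

$$\mathsf Q(\mathcal A)\log\frac1{\mathsf Q'(\mathcal A)}\le\mathrm{KL}(\mathsf Q\,|\,\mathsf Q')+\log2.\qquad∎$$

### 4.2. Contiguity

**Theorem 4.1.** *Assume (H1)–(H3) and (S1), and let $(\theta_N)$, $(\theta_N')$ be sequences in $\Theta$.*

*(i) If $D_N(\theta_N,\theta_N')$ is bounded, then $\mathbf P_{\theta_N}$ and $\mathbf P_{\theta_N'}$ are mutually contiguous.*

*(ii) If $D_N(\theta_N,\theta_N')\to\infty$, their total variation distance tends to $1$.*

The two sequences need not approach each other.

*Proof.* For (ii), choose whichever of the two parameters is closer to $\hat\theta_N$ in $D_N$. By Theorem 3.1, both error probabilities of this test tend to $0$.

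For (i), let $\mathcal A_N$ be sets of records with $\mathbf P_{\theta_N'}(\mathcal A_N)\to0$. We must show that $\mathbf P_{\theta_N}(\mathcal A_N)\to0$, and we may assume that $\theta_N\to\theta$ and $\theta_N'\to\theta'$. Since $m\to\infty$, we have $Hw=Hw'$.

Choose $K_1\ge1$ such that $w'-a^{-K_1}w$ has positive coordinates. Fix $\varepsilon>0$, take $M$ from Lemma 2.3, and let $K$ be large. Call $(x_0,\dots,x_K)$ a *history* if it has positive probability as a value of $(X_{k\Delta})_{k\le K}$ for the branching process. This notion does not depend on the parameter, because all the $f_j(\cdot,0)$ are positive.

*Step 1: a history adapted to $\theta'$ with the same observations.* Take a history for which $E$ holds, and let $c=h\cdot x_K\ge a^K/M$. For $K-K_1\le k\le K$, put

$$t_k=\frac{a^{k-K}-a^{-K_1}}{1-a^{-K_1}}\in[0,a^{k-K}],\qquad x_k'=x_k+\big[c\,t_k(w'-w)\big].$$

Here $[\,\cdot\,]$ is a nearest point of the lattice $\mathbb Z^J\cap\ker H$. This lattice spans $\ker H$, so the rounding error is bounded. For $k<K-K_1$, put $x_k'=x_k$. Then $Hx_k'=Hx_k$ for all $k$. In the last $K_1$ steps we have, up to errors $O(\sqrt c)$,

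$$x_k'=c\big((a^{k-K}-t_k)w+t_kw'\big),\qquad x_{k+1}'-x_k'=c\,a^{k-K}(a-1)\,\frac{w'-a^{-K_1}w}{1-a^{-K_1}}.$$

For large $K$, these increments have positive coordinates, and every coordinate of $\Gamma x_k'$ exceeds $\sum_{i,j}|\Gamma_{ij}|$.

Join $x_k'$ to $x_{k+1}'$ by a path with steps $\mathbf 1_j$ that stays within distance $1$ of the segment in the maximum norm. Every type is present all along this path, so every step has a positive rate. Hence $(x_k')$ is a history. Moreover $|x_K'-cw'|\le(M+1)\sqrt c$.

*Step 2: conclusion.* Let $\mathcal A_N^z$ be the set of continuations that complete the common observations $z=(Hx_k)_{k\le K}$ into a record of $\mathcal A_N$. The probability of the history $(x_k')$ under $\theta_N'$ has a positive limit. By the Markov property,

$$\mathbb P_{\theta_N',x_K'}(\mathcal A_N^z)\to0 .$$

For large $N$, Lemma 4.1 applies to $x_K$ and $x_K'$, with $M+2$ in place of $M$. It gives

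$$\limsup_N\mathbb P_{\theta_N,x_K}(\mathcal A_N^z)\le\frac C{\log(a^K/M)},$$

where $C$ does not depend on $K$ or on the history. Sum over the histories in $E$, using the convergence in total variation of Lemma 2.3. We obtain

$$\limsup_N\mathbb P_{\theta_N,x_0}(\mathcal A_N)\le\varepsilon+\frac C{\log(a^K/M)}.$$

Let $K\to\infty$ and then $\varepsilon\to0$. Since the probability of $\{\tau<\infty\}$ is bounded below, $\mathbf P_{\theta_N}(\mathcal A_N)\to0$. The converse follows by symmetry. ∎

### 4.3. What can be estimated, and when

Let $\Xi$ be a continuous function on $\Theta$ with values in a Euclidean space, and put

$$\varepsilon_N(D)=\max\{|\Xi(\theta)-\Xi(\theta')|:D_N(\theta,\theta')\le D\}.$$

**Corollary 4.1.** *(i) For large $D$ and $N$, the error of $\Xi(\hat\theta_N)$ is at most $\varepsilon_N(D)$ with probability close to $1$, uniformly in $\theta$. Conversely, for every $D$ and all estimators $\hat\Xi_N$,*

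$$\liminf_N\ \sup_\theta\ \mathbf P_\theta\big(|\hat\Xi_N-\Xi(\theta)|\ge\varepsilon_N(D)/2\big)>0 .$$

*(ii) Let $k\ge1$, and suppose that $m\gg N^{(2k-2)/(2k-1)}$ and $m=O(N^{2k/(2k+1)})$. Then $\Xi(\theta)$ has a consistent estimator if and only if it is a function of $(\kappa,v_1,\dots,v_k)$. In that case $\Xi(\hat\theta_N)$ is uniformly consistent.*

*(iii) If $\Theta$ has nonempty interior and $p>J+(k-1)q$, then $\theta$ has no consistent estimator when $m=O(N^{2k/(2k+1)})$.*

*Proof.* The first part of (i) is Theorem 3.1. For the second, take a pair realizing $\varepsilon_N(D)$. The two error events cover the sample space, so by contiguity their probabilities cannot both tend to $0$ along a subsequence.

In (ii), the weights of $\kappa,v_1,\dots,v_k$ in (2.6) diverge, and the others are bounded. If $\Xi$ is a function of these quantities, compactness gives $\varepsilon_N(D)\to0$. Otherwise, two parameters with different values of $\Xi$ have contiguous laws.

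For (iii), we may decrease $\delta$ so that $L\ge k$. The quantities $\kappa$ and $v_1$ are functions of the $J$ numbers $f_j(\theta,0)$, and each further $v_l$ has $q$ free coordinates. By invariance of domain, a continuous map from an open subset of $\mathbb R^p$ to $\mathbb R^{J+(k-1)q}$ is not injective. Two distinct parameters are therefore at bounded distance. ∎

**Remark 4.1.** The coefficient $v_l$ is estimated with error $m^{-1/2}(N/m)^{l-1}$. As $m$ approaches $N$, these rates approach the rate $N^{-1/2}$ of [10]. The logarithmic term has no counterpart in [10], where a fixed $\Delta$ leaves only finitely many observations.

## 5. Examples

### 5.1. The SIR model with under-reporting

Consider the SIR epidemic with transmission rate $\lambda$, removal rate $\gamma<\lambda$ and population size $\nu N$, started from one unreported case. Then $r=\lambda-\gamma$ and $R_0=\lambda/\gamma$. We compare three designs.

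- **(a)** Each infection is reported with probability $\rho$.
- **(b)** Each removal is reported with probability $\rho$.
- **(c)** Infections are reported as in (a), and removals are reported in a second series with probability $\rho_2$.

The parameter is $\theta=(\lambda,\gamma,\rho,\nu)$, together with $\rho_2$ in (c). The probabilities lie in $(0,1)$. In (a), for instance, $\Gamma=(1,1,-1)$, $h=(1,0,0)$ and

$$f=\big(\rho\lambda(1-z)_+,\ (1-\rho)\lambda(1-z)_+,\ \gamma\big),\qquad z=(x_1+x_2)/\nu .$$

Assumptions (H1)–(H3) hold on every compact parameter set. By the *final size* we mean $\nu z_\infty(R_0)$, where $z_\infty$ is the positive root of $z=1-e^{-R_0z}$. This is the limit of the total number of infections in a major outbreak, divided by $N$ [1, Ch. 4].

**Lemma 5.1.** *Put $\mu=\rho\nu$ and $\chi=\rho\lambda\gamma$. Then $g_1=r$, and*

$$\text{in (a):}\quad g_2=-\frac{2r+\gamma}{2\mu},\qquad g_3=\frac\gamma{6\mu^2},\qquad g_4=\frac\gamma{12\mu^3};$$

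$$\text{in (b):}\quad g_2=-\frac{\lambda^2}{2\gamma\mu},\qquad g_3=\frac{\lambda^3}{6\gamma^2\mu^2}.$$

*All the $g_l$ are smooth functions of $(\lambda,\gamma,\mu)$. In both designs,*

$$\kappa(0)=a(a-1)+\frac{4\chi a(a-1-r\Delta)}{r^2},\qquad\kappa(i)=\frac{2\chi\Delta\,a(a-1)}r\,a^{-i/2}\quad(i\ge1).$$

*Consequently, $D_N$ is of the same order as $\sqrt{\log m}\,|\chi-\chi'|+\sum_lm^{l-1/2}N^{1-l}|g_l-g_l'|$.*

*Proof.* In (a), the curve $x=\big(\rho\nu z,\,(1-\rho)\nu z,\,-\nu R_0^{-1}\log(1-z)\big)$ is invariant and tangent to $w$. On it, $y=\mu z$ and

$$\dot z=(1-z)\big(\lambda z+\gamma\log(1-z)\big).$$

In (b), let $z$ be the removed fraction. On the invariant curve, the susceptible fraction is $e^{-R_0z}$, so $y=\mu z$ and

$$\dot z=\gamma\big(1-z-e^{-R_0z}\big).$$

By the uniqueness in Lemma 2.1, expanding these expressions gives the $g_l$.

For $\kappa$, take $G_0=0$ in (2.3), and write $y_t=h\cdot G_t$ and $i_t=\Gamma G_t$. Let $(\alpha,\varsigma)=(\rho\lambda,1)$ in (a) and $(\alpha,\varsigma)=(\rho\gamma,-1)$ in (b). Then

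$$dy=\alpha i\,dt+d\mathsf M^y,\qquad di=ri\,dt+d\mathsf M^i,$$

where $\mathsf M^y$ and $\mathsf M^i$ are Gaussian martingales with

$$d\langle\mathsf M^y\rangle=re^{rt}dt,\qquad d\langle\mathsf M^i,\mathsf M^y\rangle=\varsigma re^{rt}dt,\qquad d\langle\mathsf M^i\rangle=\frac{\lambda+\gamma}\alpha\,re^{rt}dt .$$

The process $V=\alpha i-ry=\alpha\mathsf M^i-r\mathsf M^y$ is a martingale, and

$$e_k=a^{-k/2}\int_{k\Delta}^{(k+1)\Delta}e^{r((k+1)\Delta-s)}\,(V_s\,ds+d\mathsf M^y_s).$$

The noise $V_s\,ds+d\mathsf M^y_s$ has a white component of intensity $re^{rs}$. Its covariance density at times $s<t$ is

$$\langle V\rangle_s+\frac{d\langle V,\mathsf M^y\rangle_s}{ds}=\alpha(\lambda+\gamma-\varsigma r)e^{rs}+O(1)=2\chi e^{rs}+O(1).$$

Integrating and letting $k\to\infty$ gives $\kappa$. The last assertion follows because $\kappa$ is a smooth function of $(r,\chi)$, $\chi$ is a smooth function of $(r,\kappa(1))$, and $\log m\le m$. ∎

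The combinations $r$ and $\chi$ are also those identified by birth–death trees with sampling [18].

Call a function of $\theta$ *estimable* if it has a uniformly consistent estimator on every compact parameter set.

**Theorem 5.1.** *Assume (S1).*

*In design (a), each of $\theta$, $R_0$ and the final size is estimable if and only if $m/N^{6/7}\to\infty$.*

*In design (b), each of them is estimable if and only if $m/N^{4/5}\to\infty$.*

*In design (c), each of $\theta$ and the final size is estimable if and only if $m/N^{2/3}\to\infty$.*

*Proof.* For sufficiency, by Theorem 3.1, we show that the quantities with diverging weights determine $\theta$. For necessity, we pass to a subsequence along which the stated ratio is bounded, and exhibit two parameters at bounded distance.

(a) From $g_3$ and $g_4$ we recover $\mu=g_3/(2g_4)$ and then $\gamma$. Next $r$ gives $\lambda$, $\chi$ gives $\rho$, and $\mu$ gives $\nu$. Conversely, the two parameters

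$$(\lambda,\gamma,\rho,\nu)=(2r,\ r,\ \tfrac12,\ 1)\qquad\text{and}\qquad(5r,\ 4r,\ \tfrac1{20},\ 20)$$

both have $g_1=r$, $\chi=r^2$, $g_2=-3r$ and $g_3=2r/3$. Their laws are contiguous when $m=O(N^{6/7})$. Their reproduction numbers are $2$ and $5/4$, and their final sizes are about $0.80$ and $7.43$.

(b) We have $g_3/g_2^2=2/(3\lambda)$. Hence $(r,\chi,g_2,g_3)$ determines $\lambda$, and then $\gamma$, $\mu$, $\rho$ and $\nu$. Conversely, fix $(r,\chi,g_2)$ and let $\lambda$ vary over large values, with

$$\gamma=\lambda-r,\qquad\rho=\frac\chi{\lambda\gamma},\qquad\nu=\frac{\lambda^3}{2|g_2|\chi}.$$

These parameters have pairwise contiguous laws when $m=O(N^{4/5})$, and different values of $R_0$. Their final sizes are unbounded, since $z_\infty\ge1-1/R_0=r/\lambda$.

(c) The first series gives $r$, $\chi$ and $g_2$ as in (a). The second coordinate of $H\psi$ is the expansion of $-\rho_2\nu R_0^{-1}\log(1-y/\mu)$, and the ratio of its second coefficient to its first is $1/(2\mu)$. Thus $(\kappa,v_1,v_2)$ determines $\mu$, then $\gamma$ through $g_2$, and then all of $\theta$. Conversely, changing $\nu$ alone changes the final size but neither $\kappa$ nor $v_1$. ∎

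The pair used in (a) is not exceptional. With $s=R_0-1$, Lemma 5.1 gives

$$\frac{g_3}{g_2^2}=\frac{2s}{3r(1+2s)^2},\tag{5.1}$$

which is invariant under $s\mapsto1/(4s)$. Between $N^{4/5}$ and $N^{6/7}$ cases, the record therefore determines $R_0$ only up to the exchange

$$R_0-1\ \longleftrightarrow\ \frac1{4(R_0-1)},$$

whenever the second parameter belongs to $\Theta$. When this ambiguity is excluded, we obtain the following rates.

**Proposition 5.1.** *Consider design (a) or (b), with $m/N^{4/5}\to\infty$. Suppose that $\Theta$ has nonempty interior and, in (a), lies in $\{R_0>3/2\}$ or in $\{R_0<3/2\}$. The following minimax rates, in the sense of Corollary 4.1(i), are attained by $\hat\theta_N$:*

$$m^{-1/2}\ \text{ for }r,\qquad\frac{N^2}{m^{5/2}}\ \text{ for }R_0,\qquad\max\Big(\frac{N^2}{m^{5/2}},\frac1{\sqrt{\log m}}\Big)\ \text{ for }\rho\text{ and }\nu .$$

*Proof.* By (5.1) and its analogue in (b), the map $\theta\mapsto(r,\chi,g_2,g_3)$ is a diffeomorphism on the region considered, and $R_0$ is a function of $(r,g_2,g_3)$. This gives the upper bounds.

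For the lower bounds, start from an interior point and move one of the coordinates $r$, $g_3$ or $\chi$ by $m^{-1/2}$, $N^2/m^{5/2}$ or $(\log m)^{-1/2}$ respectively. In each case $D_N$ stays bounded. Moving $g_3$ changes $\gamma$ by an amount of the same order. At fixed $(r,\chi,g_2)$, the derivatives of $R_0$, $\rho$ and $\nu$ with respect to $\gamma$ are nonzero. Moving $\chi$ leaves $(\lambda,\gamma,\mu)$ fixed and changes $\rho$ and $\nu$ by amounts of the same order. ∎

**Remark 5.1.** The deterministic growth curve depends on $(\rho,\nu)$ only through $\rho\nu$. The two are separated by the fluctuations of the counts, which explains the logarithmic rate.

**Remark 5.2.** If $\nu$ is known, then $(r,\chi,g_2)$ determines $\theta$ in (a) and (b), so $m\gg N^{2/3}$ suffices for consistency. However, moving $\gamma$ by $t$ at fixed $(r,g_2)$, by adjusting $\rho$, gives $D_N\le C|t|(\sqrt{\log m}+m^{5/2}/N^2)$. Even with a known population, the error on $R_0$ cannot be of smaller order than $(\log m)^{-1/2}$ while $m=O(N^{4/5})$.

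**Remark 5.3.** If all infections and removals are counted, then $v_1$ determines $(\lambda,\gamma)$ and $g_2$ determines $\nu$. The optimal rate for $\nu$ is $N/m^{3/2}$. This is the bound of [3], now for discrete data and arbitrary estimators, and it is attained.

### 5.2. A behavioural response

Every exponent $2k/(2k+1)$ occurs. In design (a), multiply the transmission rate by $e^{-\eta z^k}$, where $\eta\in[0,1]$ is the only unknown, and take $\delta\le1/(k+1)$. On the invariant curve,

$$\dot z=(1-z)\,e^{-\eta z^k}\Big(\lambda z-\gamma\int_0^z\frac{e^{\eta s^k}}{1-s}\,ds\Big).$$

The parameter $\eta$ does not enter $\kappa,g_1,\dots,g_k$. The coefficient of $z^{k+1}$ is affine in $\eta$, with slope $-r-\gamma/(k+1)$. Hence $D_N$ is of order $|\eta-\eta'|\,m^{k+1/2}/N^k$, and $\eta$ can be estimated consistently if and only if $m\gg N^{2k/(2k+1)}$.

Our results determine rates but not asymptotic constants. They do not cover models that violate the spectral condition in (H2), or reporting probabilities that fluctuate randomly from day to day.

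## Appendix

### A.1. One sampling interval

**Lemma A.1.** *Let $x$ be a state such that $y=h\cdot x$ satisfies $C\le y\le N^{1-\delta}$ and $|x-yw|\le My^{1-\delta}$. Under $\mathbb P_{\theta,x}$, the law of $X_\Delta+U_1$ is within $Cy^{-\delta}$, in total variation, of $\mathcal N(N\varphi(x/N),\,y\Sigma)$.*

*Proof.* Note that $y/N\le y^{-\delta}$, and that the initial number of individuals of each type lies between $y/C$ and $Cy$.

*Step 1: a branching process.* Let $x(t)$ be $N$ times the solution of $\dot x=b(x)$ started at $x/N$, so that $|x(t)|\le Cy$ on $[0,\Delta]$. Let $X^*$ start at $x$ and have the deterministic per capita rates $f_j(\theta,x(t)/N)$. Its vector of jump rates is $B^*(t)X^*_t$, with $B^*(t)=B+O(y/N)$.

The increment $X_t^*-x$ is the sum of the independent event counts of the families of the initial individuals. These counts have bounded moments of every order, because per capita rates and family sizes are bounded.

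The mean of $X^*$ and the function $x(\cdot)$ solve the same linear equation with matrix $B^*$. Hence $\mathbb EX_t^*=x(t)$ and $\mathbb E|X_t^*-x(t)|^4\le Cy^2$. If $\Phi^*$ is the resolvent of $B^*$, then $x(s)=\Phi^*(s,0)x=ye^{rs}w+O(y^{1-\delta})$, and

$$\operatorname{Cov}X_\Delta^*=\int_0^\Delta\Phi^*(\Delta,s)\operatorname{diag}\big(B^*(s)x(s)\big)\Phi^*(\Delta,s)^{\mathsf T}ds=y\big(\Sigma+O(y^{-\delta})\big).\tag{A.1}$$

*Step 2: comparison with $X$.* Stop each process when, divided by $N$, it leaves a fixed ball on which the $f_j$ are Lipschitz and bounded below. Since $X^*$ is nondecreasing, Markov's inequality shows that it is stopped before $\Delta$ with probability $O(y/N)$.

For counting processes with intensities $\ell_j^*$ and $\ell_j$, the relative entropy is $\mathbb E^*\int\sum_j\big(\ell_j^*\log(\ell_j^*/\ell_j)-\ell_j^*+\ell_j\big)dt$. For the stopped processes, it is at most

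$$\frac C{N^2}\int_0^\Delta\mathbb E\big[|X_t^*|\,|X_t^*-x(t)|^2\big]\,dt\le\frac{Cy^2}{N^2}.$$

By Pinsker's inequality, the laws of $X_\Delta$ and $X_\Delta^*$ are within $Cy/N$ of each other.

*Step 3: a local limit theorem.* Let $V$ be the event count at time $\Delta$ of a family founded by an individual of type $i(j)$. It takes each of the values $0$ and $\mathbf 1_j$ with probability at least $1/C$. For $t\in[-\pi,\pi]^J$, it follows that

$$|\mathbb Ee^{\mathrm it\cdot V}|\le e^{-t_j^2/C},\qquad\operatorname{Var}(t\cdot V)\ge t_j^2/C .$$

For every family, the characteristic function of the centred count differs by $O(|t|^3)$ from that of the Gaussian law with the same covariance.

Replace the factors one at a time, and use the two bounds above for the index $j$ that maximizes $|t_j|$. They apply to at least $y/C$ families. The characteristic function of $X_\Delta^*$ thus differs from that of the Gaussian law with the same first two moments by at most $Cy|t|^3e^{-y|t|^2/C}$ on $[-\pi,\pi]^J$. Outside this cube, the integral of the modulus of the Gaussian characteristic function is exponentially small.

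By Fourier inversion, the point probabilities of $X_\Delta^*$ differ from the Gaussian density by $O(y^{-(J+1)/2})$, uniformly. The gradient of this density has the same order. So the same bound holds for the density of $X_\Delta^*+U_1$.

Integrate over the ball of radius $\sqrt y\log y$ around the mean, and use the Gaussian tail outside it. The total variation distance is $O(y^{-1/2}\log^Jy)$, which is $O(y^{-\delta})$. Finally, by (A.1), replacing the covariance by $y\Sigma$ costs $O(y^{-\delta})$. ∎

### A.2. Proof of Theorem 2.1

We may assume that $c$ is large. Define

$$u_k=\frac{\tilde X_k-\psi^N(\tilde Y_k)}{\sqrt{\tilde Y_k}},\qquad\zeta_k^\circ=\frac{\tilde X_{k+1}-\Psi^N(\tilde Y_k)}{\sqrt{\tilde Y_k}}.$$

The first identity in (2.5) holds if $\zeta_k^\circ=\zeta_k$ for all $k<\tau$. For $y\le N^{1-\delta}$, the choice of $L$ gives $N(y/N)^{L+1}\le1$. Hence, by Lemma 2.1,

$$\Psi^N(y)=\psi^N(F^N(y))+O(1)=N\varphi(\psi(y/N))+O(1).\tag{A.2}$$

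*Step 1: the next state.* Suppose that $y=\tilde Y_{k-1}\in[c,m]$ and that $\zeta=\zeta_{k-1}^\circ$ satisfies $|\zeta|\le y^{\delta/2}$. Then

$$\tilde Y_k=F^N(y)+\sqrt y\,h\cdot\zeta=ay\big(1+O(y^{-\delta})\big).\tag{A.3}$$

The derivative of $\psi^N$ is $w+O(y^{-\delta})$ in the relevant range. With (A.2), this gives

$$\tilde X_k-\psi^N(\tilde Y_k)=\sqrt y\,\zeta-\sqrt y\,(h\cdot\zeta)\big(w+O(y^{-\delta})\big)+O(1).$$

Dividing by $\sqrt{\tilde Y_k}$, we obtain

$$u_k=a^{-1/2}\Pi\zeta+O(y^{-\delta/2}).\tag{A.4}$$

*Step 2: the next residual.* Suppose in addition that $k<\tau$. By (A.4), $|u_k|\le C\tilde Y_k^{\delta/2}$. It follows that $|X_{k\Delta}-Y_kw|\le CY_k^{1-\delta}$, so Lemma A.1 applies at $X_{k\Delta}$.

The derivative of $\varphi$ at a point $z$ near $0$ is $e^{\Delta B}+O(|z|)$. Using (A.2) again,

$$N\varphi(X_{k\Delta}/N)=\Psi^N(\tilde Y_k)+\sqrt{\tilde Y_k}\,\big(e^{\Delta B}u_k+O(\tilde Y_k^{-\delta/2})\big).$$

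By (A.4), the conditional law of $\zeta_k^\circ$ given the past is therefore within $C\tilde Y_k^{-\delta/2}$ of $\mathcal N(A\zeta_{k-1}^\circ,\Sigma)$. The same computation shows that the law of $\zeta_0^\circ$ is within $Cc^{-\delta/2}$ of $\mathcal N(e^{\Delta B}u,\Sigma)$.

*Step 3: the coupling.* Fix $a_*\in(1,\min_\Theta a)$. Construct the two sequences step by step. Use a maximal coupling of the conditional laws of $\zeta_k^\circ$ and $\zeta_k$ as long as $k<\tau$ and

$$\zeta_j^\circ=\zeta_j,\qquad|\zeta_j|\le(ca_*^j)^{\delta/2}\qquad\text{for all }j<k.$$

Afterwards, continue them independently.

While these conditions hold, (A.3) gives $\tilde Y_k\ge ca_*^k$ by induction. The probability of a first disagreement at step $k$ is then at most $C(ca_*^k)^{-\delta/2}$. Since $\sup_k\mathbb E|\zeta_k|^2\le C$, the size condition fails at step $k$ with probability at most $C(ca_*^k)^{-\delta}$. The sum of these bounds over $k$ is $O(c^{-\delta/2})$.

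Outside this exceptional event, $\tilde Y_k$ grows geometrically until $\tau$, so $\tau<\infty$. Finally, (A.3) gives, for $k\le\tau$,

$$\frac{\tilde Y_k}{ca^k}=\prod_{j<k}\big(1+O((ca_*^j)^{-\delta})\big)=1+O(c^{-\delta}).\qquad∎$$

### A.3. Proof of Lemma 2.3

The jump rates at each state converge to those of the branching process, which does not explode. The state space is countable, so $(X_{k\Delta})_{k\le K}$ converges in total variation.

For the branching process,

$$X_t=e^{tB}x_0+\int_0^te^{(t-s)B}\,d\mathsf M_s,$$

where $\mathsf M$ is a martingale whose expected bracket has density $O(e^{rs})$. By (H2), there are a vector $\varpi$ and a number $r_*\in[0,r/2)$ such that $e^{tB}=e^{rt}w\varpi^{\mathsf T}+O(e^{r_*t})$. Set

$$\mathcal W=\varpi\cdot x_0+\int_0^\infty e^{-rs}\,\varpi\cdot d\mathsf M_s .$$

The martingale isometry gives

$$\mathbb E|X_t-\mathcal We^{rt}w|^2\le Ce^{2r_*t}+C\int_0^te^{2r_*(t-s)}e^{rs}ds+Ce^{2rt}\int_t^\infty e^{-rs}ds\le Ce^{rt}.\tag{A.5}$$

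In particular, $e^{-rt}\Gamma X_t\to\mathcal W\,\Gamma w$. We use the following classical fact [2, Ch. V, §7]: an irreducible supercritical multitype Markov branching process with finite second moments survives with positive probability, and this limit is almost surely nonzero on survival.

By (A.5), $Y_K/a^K\to\mathcal W$ in probability, and the variables $a^{-K/2}|X_{k\Delta}-a^{k-K}Y_Kw|$, for $K-K_1\le k\le K$, are tight as $K\to\infty$. We can therefore choose $M$ so that, for all large $K$, the probability of surviving while $E$ fails is at most $\varepsilon/2$. For large $K$, the probability of being alive at time $K\Delta$ and dying out later is also at most $\varepsilon/2$.

For the epidemic, the event $\{\tau<\infty\}$ implies that $\tau\le K$ or $\Gamma X_{K\Delta}\neq0$. The first alternative has vanishing probability because $m\to\infty$. This proves the bound on $\mathbb P_{\theta_N,x_0}(\tau<\infty,E^c)$.

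Finally, for small $\varepsilon$ and large $K$, the probability of $E$ has a positive limit. Theorem 2.1, applied at time $K\Delta$, then gives $\liminf_N\mathbb P_{\theta_N,x_0}(\tau<\infty)>0$. ∎
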